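\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Apinch}{\mathcal{A}^{\bullet}_n}
\newcommand{\pinch}{\mathcal{V}^{\bullet}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\OO}{\mathbf{0}}
\newcommand{\dleq}{\leq_{\mathrm{d}}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{A short proof of shellability of the higher\\ pinched Veronese posets}
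\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the non-negative integer vectors with $n$ coordinates whose sum is a
multiple of $n$, and discard $(1,\dots,1)$. The remaining vectors form a monoid,
and its divisibility order is the pinched Veronese poset $\pinch_n$. Tancer
proved that all intervals of $\pinch_n$ are shellable when $n \geq 4$.

We give a short self-contained proof with an explicit shelling: list the atoms
in dictionary order, move the single atom $(2,0,1,\dots,1)$ to the end, and
compare maximal chains lexicographically.

On the algebraic side, the same order yields a quadratic Gr\"obner basis for the
pinched Veronese ring when $n \geq 4$.
\end{abstract}

\section{Introduction}

Is there a simple rule that shells all intervals of the pinched Veronese poset?
The purpose of this paper is to give such a rule for $n \geq 4$. We begin with
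the definition of the poset and with what is known about it.

Put $\vj := (1,\dots,1) \in \Nz^n$. The $n$-th \emph{pinched Veronese poset} is
the set
$$
\pinch_n := \{(\alpha_1,\dots,\alpha_n) \in \Nz^n \colon
n \text{ divides } \alpha_1 + \cdots + \alpha_n\} \setminus \{\vj\},
$$
where $\vx \preceq \vy$ means that $\vy - \vx \in \pinch_n$. We write $\Apinch$
for the set of its elements with coordinate sum $n$. Over a field $\Bbbk$, the
monomials $x^{\va}$ with $\va \in \Apinch$ generate the \emph{pinched Veronese
ring} $\Bbbk[\Apinch]$.

By a result of Peeva, Reiner and Sturmfels~\cite[Corollary~2.2]{prs}, this ring
is Koszul exactly when all intervals of $\pinch_n$ are Cohen--Macaulay over
$\Bbbk$. Koszulness follows from the work of Conca, Herzog, Trung and
Valla~\cite{chtv} for $n \geq 4$, and it is due to Caviglia~\cite{caviglia} for
$n = 3$. Shellability is stronger than the Cohen--Macaulay property, and it was
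established by Tancer.

\begin{theorem}[Tancer~\cite{tancer}]
\label{t:main}
If $n \geq 4$, then the interval $[\OO,\vz]$ of $\pinch_n$ is shellable for
every $\vz \in \pinch_n$.
\end{theorem}

This covers all intervals, because $[\vx,\vy]$ is a translate of
$[\OO,\vy-\vx]$.

The proof in~\cite{tancer}, which is the only earlier one known to us, develops
three shellability criteria and applies them in a double induction on three
families of assertions, with a long case analysis. The proof below uses one
order on the atoms and one standard criterion, which we also prove. The idea is
to write a vector as a weakly increasing word and to cut the word into pieces of
length $n$. At most one piece causes trouble, and it is repaired by exchanging
one letter with a neighboring piece.

\heading{The case $n = 3$.}
Our argument needs $1$, $2$, $n-1$ and $n$ to be distinct, and we make no claim
about shellability in $\pinch_3$. This case is also special algebraically: the
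ring has no quadratic Gr\"obner basis in its toric coordinates~\cite{cdr}, and
Berghofer~\cite{berghofer} recently showed that it has no Koszul filtration.

\heading{A consequence in commutative algebra.}
For $n \geq 4$ the proof gives the following strengthening of Koszulness.

\begin{corollary}
\label{c:groebner}
If $n \geq 4$, then the toric ideal of $\Bbbk[\Apinch]$ has a quadratic
Gr\"obner basis with respect to a degree reverse lexicographic order.
\end{corollary}

\heading{Related work.}
Several ingredients of the proof are known. The criterion is a special case of
Kozlov's generalized lexicographic shellability~\cite{kozlov}, in the form given
by Hersh~\cite{hersh}. Shelling a monoid by means of quadratic rewriting rules
goes back to~\cite{prs}. Cutting a sorted word into pieces is the classical
normal form for Veronese rings; see~\cite{ert} or~\cite[Theorem~3.1]{cdr}.

The work closest to ours is that of Vu~\cite{vu}, who determined which Veronese
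rings remain Koszul after one generator is removed. He analyzed
lexicographically minimal chains for the unmodified order on the generators, and
our exchanges (E1) and (E2) are instances of his description of such chains of
length two. For $\pinch_n$ that order leaves an obstruction in rank three, and
Vu concludes by a homological argument which does not give a shelling. We remove
the obstruction by postponing one atom. Up to reversing the coordinates, the
same atom is postponed in Tancer's auxiliary order $<^S$. Our contribution is
the observation that this one change already makes the lexicographic order a
shelling. For the Koszul property and Gr\"obner bases of other projections of
Veronese varieties, see~\cite{cc,cmn}.

\heading{Structure.}
Section~\ref{s:crit} contains the criterion, and Section~\ref{s:prelim}
describes $\pinch_n$ in terms of words. Theorem~\ref{t:main} is proved in
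Section~\ref{s:proof}. Section~\ref{s:rel}, which is not needed for the theorem,
comments on the order and derives Corollary~\ref{c:groebner}.

\section{A criterion for shellability}
\label{s:crit}

\heading{Chains and factorizations.}
Let $\A \subseteq \Nz^n$ be a set of vectors with a common positive coordinate
sum; we call them \emph{atoms}. Let $P(\A)$ be the monoid generated by $\A$,
where $\vx \preceq \vy$ means that $\vy - \vx \in P(\A)$. A \emph{factorization}
of $\vz \in P(\A)$ is a sequence $(\va_1,\dots,\va_r)$ of atoms with sum $\vz$.
Its length $r$ depends only on $\vz$. Since $\vy$ covers $\vx$ exactly when
$\vy - \vx$ is an atom, the partial sums $\vx_i := \va_1 + \cdots + \va_i$
identify the factorizations of $\vz$ with the maximal chains
$\OO = \vx_0 \prec \cdots \prec \vx_r = \vz$ of $[\OO,\vz]$.

\heading{Shellings.}
The interval $[\OO,\vz]$ is \emph{shellable} if its maximal chains have a linear
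order, called a \emph{shelling}, with the following property.
\begin{itemize}
\item[(Sh)] Whenever $c'$ precedes $c$, some maximal chain $c^*$ preceding $c$
contains all elements of $c$ but one, and the missing element is not in $c'$.
\end{itemize}

\heading{Reduced factorizations.}
Fix a linear order $\lhd$ on $\A$. Order the factorizations of each vector, and
hence the maximal chains of each $[\OO,\vz]$, lexicographically with respect to
$\lhd$. A pair of atoms $(\va,\vb)$ is \emph{reduced} if it is the first
factorization of $\va + \vb$. A factorization is \emph{reduced} if all its pairs
of consecutive terms are reduced.

\begin{proposition}
\label{p:crit}
If every element of $P(\A)$ has at most one reduced factorization, then the
lexicographic order is a shelling of $[\OO,\vz]$ for every $\vz \in P(\A)$.
\end{proposition}

\begin{proof}
If two consecutive terms of a factorization form a non-reduced pair, then
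replacing them by the first factorization of their sum gives an earlier
factorization. Hence the first factorization of any vector is reduced, and by
the hypothesis no other one is.

Let $c' = \{\vx'_0,\dots,\vx'_r\}$ precede $c = \{\vx_0,\dots,\vx_r\}$, and let
$(\va'_1,\dots,\va'_r)$ and $(\va_1,\dots,\va_r)$ be the corresponding
factorizations. Take the least $i$ with $\vx'_i \neq \vx_i$ and the least
$k > i$ with $\vx'_k = \vx_k$. Then $(\va'_i,\dots,\va'_k)$ and
$(\va_i,\dots,\va_k)$ have the same sum, and $\va'_i \lhd \va_i$. So the latter
sequence is not the first factorization of its sum, and some pair
$(\va_h,\va_{h+1})$ with $i \leq h < k$ is not reduced. Replacing this pair as
above gives a chain $c^*$ which precedes $c$ and contains all of $c$ except
$\vx_h$. By the choice of $i$ and $k$ we have $\vx_h \notin c'$.
\end{proof}

\section{Preliminaries on words}
\label{s:prelim}

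From now on $n \geq 4$. We identify $(\alpha_1,\dots,\alpha_n) \in \Nz^n$ with
the weakly increasing word $1^{\alpha_1}2^{\alpha_2}\cdots n^{\alpha_n}$, where
exponents denote repetition. Thus adding vectors amounts to merging words. (Our
strings list letters, whereas those in~\cite{tancer} list coordinates.) A
\emph{block} is such a word of length $n$. The \emph{atoms} are the elements of
$\Apinch$, that is, the blocks with a repeated letter.

Let $m := n-1$, and let $w$ be the word $34\cdots(n-2)$, which is empty for
$n = 4$. The letters $1,2,m,n$ are distinct and do not occur in $w$. We need
names for four blocks:
$$
\vj = 12wmn, \qquad \vu := 11wmn, \qquad \vp := 1^n, \qquad \vq := n^n.
$$

\heading{Sorted sequences.}
A sequence of blocks is \emph{sorted} if its concatenation is weakly increasing.
Each $\vz \in \pinch_n$ is the sum of exactly one sorted sequence $S(\vz)$,
obtained by cutting the word $\vz$ into pieces of length $n$.

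In a sorted sequence, all terms before a block containing $1$ equal $\vp$, and
all terms after a block containing $n$ equal $\vq$. So if some term is $\vj$ or
$\vu$, then all earlier terms equal $\vp$ and all later terms equal $\vq$.

\heading{Three exchanges.}
In particular, there are just three sorted pairs $(\vs,\vt)$ with $\vt = \vj$ or
$\vs \in \{\vj,\vu\}$. Exchanging one letter between the two blocks turns each
of them into a pair of atoms with the same sum:
\begin{align}
(\vp,\vj) &\longmapsto (1^{n-1}2,\ \vu), \tag{E1}\\
(\vj,\vq) &\longmapsto (12wnn,\ mn^{n-1}), \tag{E2}\\
(\vu,\vq) &\longmapsto (11wnn,\ mn^{n-1}). \tag{E3}
\end{align}
We call the three pairs on the right \emph{exceptional}. For $n = 4$ they are
$(1112,1134)$, $(1244,3444)$ and $(1144,3444)$.

For $\vz \in \pinch_n$ we define a sequence $F(\vz)$ by modifying $S(\vz)$ as
follows.
\begin{itemize}
\item If the last term is $\vj$, apply (E1) to the last two terms. (There are at
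least two terms, as $\vz \neq \vj$.)
\item If a term other than the last is $\vj$ or $\vu$, apply (E2) or (E3),
respectively, to this term and the next one.
\item Otherwise, change nothing.
\end{itemize}
At most one term of $S(\vz)$ lies in $\{\vj,\vu\}$. Hence $F(\vz)$ is well
defined, and it is a sequence of atoms with sum $\vz$. Conversely, every sum of
atoms lies in $\pinch_n$. Therefore $\pinch_n = P(\Apinch)$, and
Section~\ref{s:crit} applies.

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Let $\dleq$ be the dictionary order on blocks, which starts with $\vp$ and ends
with $\vq$. We define $\lhd$ by \emph{listing the atoms in dictionary order and
then moving $\vu$ to the end}. Two lemmas describe the reduced factorizations
for this order.

\begin{lemma}
\label{l:pairs}
A reduced pair $(\va,\vb)$ is either exceptional, or sorted with
$\va \neq \vu$.
\end{lemma}

\begin{lemma}
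\label{l:unique}
Every reduced factorization of $\vz \in \pinch_n$ equals $F(\vz)$.
\end{lemma}

Lemma~\ref{l:unique} and Proposition~\ref{p:crit} together give
Theorem~\ref{t:main}, so only the lemmas remain to be proved.

\begin{proof}[Proof of Lemma~\ref{l:pairs}]
Since $(\va,\vb)$ is reduced and only $\vu$ has been moved, we have:
\begin{itemize}
\item[$(*)$] any factorization $(\vv,\vv')$ of $\va+\vb$ with $\vv \neq \vu$ and
$\vv \dleq \va$ equals $(\va,\vb)$.
\end{itemize}
Let $(\vs,\vt) := S(\va+\vb)$. The block $\vs$ consists of the $n$ smallest
letters of $\va+\vb$, so $\vs \dleq \va$. If $\vs \notin \{\vj,\vu\}$ and
$\vt \neq \vj$, then $(\va,\vb) = (\vs,\vt)$ by $(*)$, and we are done.

Otherwise one of the exchanges turns $(\vs,\vt)$ into an exceptional pair
$(\vs',\vt')$. In each exchange $\vs' \neq \vu$, and $\vs'$ is the block that
immediately follows $\vs$ in dictionary order. Moreover $\va \neq \vs$: for (E1)
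and (E2) because $\vj$ is not an atom, and for (E3) because $\vs' \lhd \vu$.
Hence $\vs' \dleq \va$, and $(\va,\vb) = (\vs',\vt')$ by $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:unique}]
In every exceptional pair, the first atom contains $1$ but not $m$, while the
second atom contains $m$. Thus Lemma~\ref{l:pairs} has the following
consequences for a reduced pair $(\va,\vb)$.
\begin{enumerate}[(i)]
\item We have $\va \neq \vu$, since $\vu$ contains $m$.
\item If $\vb$ contains $1$ but not $m$, then the pair is sorted, so
$\va = \vp$.
\item If $\va$ contains $n$ but not $1$, then the pair is sorted, so
$\vb = \vq$.
\end{enumerate}

Let $f = (\va_1,\dots,\va_r)$ be a reduced factorization of $\vz$. If no pair of
consecutive terms is exceptional, then $f$ is sorted, so $f = S(\vz)$. No term
is $\vj$, and by (i) only the last term can be $\vu$. Hence $F(\vz) = f$.

Now suppose that $(\va_i,\va_{i+1})$ is exceptional. Applying (ii) repeatedly,
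we see that all terms before $\va_i$ equal $\vp$. If the pair comes from (E1),
then $\va_{i+1} = \vu$ is the last term by (i). If it comes from (E2) or (E3),
then $\va_{i+1} = mn^{n-1}$, and applying (iii) repeatedly shows that all later
terms equal $\vq$. Undoing the exchange therefore turns $f$ into
$$
(\vp,\dots,\vp,\vj), \quad
(\vp,\dots,\vp,\vj,\vq,\dots,\vq) \quad \text{or} \quad
(\vp,\dots,\vp,\vu,\vq,\dots,\vq),
$$
respectively, with at least one $\vq$ in the last two cases. This sequence is
sorted and has sum $\vz$, so it is $S(\vz)$. The exchange that we undid is the
one prescribed in the definition of $F(\vz)$. Hence $f = F(\vz)$.
\end{proof}

\section{Relation to lexicographic shellability and Gr\"obner bases}
\label{s:rel}

\heading{The labeling.}
Label each cover relation $\vx \prec \vy$ by the atom $\vy - \vx$. Reduced pairs
are then the topological ascents of~\cite{hersh}, and Lemma~\ref{l:unique} shows
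that the intervals of $\pinch_n$, $n \geq 4$, are CC-shellable in the sense
of~\cite{kozlov}.

\heading{Why one atom is moved.}
For the plain dictionary order, the vector $\vp + \vj + \vq$ has two reduced
factorizations,
$$
(1^{n-1}2,\ \vu,\ \vq) \qquad \text{and} \qquad (\vp,\ 12wnn,\ mn^{n-1}).
$$
Vu~\cite[Section~2]{vu} records the analogous example for $n = 3$. Once $\vu$ is
moved, the pair $(\vu,\vq)$ is no longer reduced, which disposes of the first
factorization. For $n = 3$, moving the atom $113$ to the end creates a new
obstruction: both $(133,133,233)$ and $(112,333,333)$ are then reduced, and they
have the same sum.

\heading{The Gr\"obner basis.}
The toric ideal $J$ of $\Bbbk[\Apinch]$ is the kernel of the map
$\Bbbk[y_{\va} \colon \va \in \Apinch] \to \Bbbk[\Apinch]$ sending $y_{\va}$ to
$x^{\va}$.

\begin{proof}[Proof of Corollary~\ref{c:groebner}]
Use the degree reverse lexicographic order in which $y_{\va} < y_{\vb}$ for
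$\va \lhd \vb$. For each non-reduced pair $(\va,\vb)$ with $\va \unlhd \vb$,
take the binomial $y_{\va}y_{\vb} - y_{\va'}y_{\vb'} \in J$, where $(\va',\vb')$
is the first factorization of $\va+\vb$. Its leading term is $y_{\va}y_{\vb}$,
because $\va' \lhd \va$. If a monomial is divisible by none of these leading
terms, then its indices, listed in weakly increasing order with respect to
$\lhd$, form a reduced factorization. By Lemma~\ref{l:unique} such monomials
have distinct images in $\Bbbk[\Apinch]$, so they are linearly independent
modulo $J$. Hence every element of $J$ has remainder zero on division by the
binomials, and these form a Gr\"obner basis.
\end{proof}

\end{document}
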